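\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kag}{kagom\'{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{A Phase-Stable Optical Kagom\'{e} Lattice with a Flat Ground Band}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The flat band of the \kag\ lattice allows even weak interactions to determine the state of a quantum gas \cite{wu07,huber10}. In the optical \kag\ superlattice \cite{jo12}, this band is the highest of the three $s$-orbital bands, and the geometry must be maintained by interferometric feedback. Here, we give a theoretical design that removes both restrictions. Three beams from one laser, each carrying a hyperfine sideband, couple the clock states of an alkali atom and form a \kag\ lattice that is only translated by drifts of the optical phases. A geometric phase reverses the sign of tunneling without shaking or population inversion. We prove that the lowest three bands of the continuum Hamiltonian approach those of the frustrated \kag\ model, with the flat band at the bottom. At depth $s$, the ratio of its width to the tunneling energy can be made smaller than $e^{-1.8\sqrt{s}}$ for all sufficiently large $s$. We also prove that a slow ramp carries an ideal condensate at rest into this band.
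\end{abstract}

\maketitle

Atoms in a \kag\ lattice with nearest-neighbor tunneling have two dispersive bands and one flat band. When the flat band lies lowest, repulsive bosons are expected to crystallize at low filling and to form a supersolid upon doping \cite{wu07,huber10}. Following early proposals \cite{santos04,ruos09}, Jo \textit{et al.}\ realized the \kag\ geometry by locking together triangular lattices of 532 and 1064~nm light \cite{jo12}. Passively stable \kag\ geometries have since been obtained by blocking sites of a simpler lattice with projected light \cite{wei23}. In these lattices the flat band lies at the top of the $s$-orbital manifold, and bosons have reached it by excitation \cite{leung20} or at negative absolute temperature \cite{donini}. No static scalar potential can reverse this ordering: its ground state is nodeless and nondegenerate, whereas the flat band touches a dispersive band at zero quasimomentum.

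The ordering can be changed by shaking \cite{lign07}, or by adding laser-induced tunneling to an existing lattice \cite{huber10,shi23}. A spin texture also imprints phases on tunneling, as is known for \kag\ magnets \cite{omn00} and optical flux lattices \cite{cooper11,cd11}. The closest earlier scheme is that of Hui \textit{et al.}, who used a noncoplanar texture with two sets of spatial harmonics to obtain a \kag\ lattice with flux near $\pi/2$ per triangle \cite{hui19}. Related designs give flat bands in the dice lattice, using a superlattice held in register \cite{moller18}, and flat Chern bands \cite{sommer25}. Kagom\'{e} bands also arise in a two-component continuum model of a twisted bilayer \cite{claassen22}.

Here, we show that a coplanar texture made by just three beams provides both the \kag\ geometry and the flux $\pi$ per triangle that places the flat band lowest. The Hamiltonian is static in the rotating frame, and no optical phase needs to be locked. We establish the band structure directly from the continuum Hamiltonian, without assuming a tight-binding description or that the spin follows the texture adiabatically. To our knowledge, no earlier \kag\ scheme combines a flat ground band with passive phase stability.

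The three beams lie on a cone of half-angle $\beta$ about a vertical bias field, with azimuths separated by $120^\circ$. The atoms are confined to a horizontal plane. Each beam has two frequency components, split by the hyperfine frequency $\omega_{\rm hf}$, that drive Raman transitions between the two $m_F=0$ states. The beams are drawn from a common source, with path lengths that increase in steps of one third of the microwave wavelength. For the polarization and sideband strength given in Methods, the Hamiltonian is
\begin{align}
H&=-\frac{\hbar^2\nabla^2}{2m}+V_0W(\br),\nonumber\\
W&=2+up-\sum_{j=1}^3 c_jM_j .\label{eq:H}
\end{align}
Here $c_j=\cos\theta_j$ with $\theta_j=\mathbf{G}_j\cdot\br$, the three vectors $\mathbf{G}_j$ have equal length $G$ and zero sum, and $p=1+\sum_jc_j$. The spin matrices are $M_j=2\bv_j\bv_j^T-1$, where $\bv_1,\bv_2,\bv_3$ are real unit spinors at $120^\circ$ to one another. The parameter $u$ is set by the laser wavelength. We define the lattice depth as $s=V_0/E_G$, with $E_G=\hbar^2G^2/2m$.

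The points at which every $\theta_j$ is a multiple of $\pi$ form a triangular lattice with four sites per unit cell. At sites A, B and C, respectively, $c_1$, $c_2$ or $c_3$ equals $1$ and the other two equal $-1$. At site D all three equal $1$, so that the Raman coupling vanishes. For
\begin{equation}
-\tfrac12<u<\tfrac{11}{8},\label{eq:range}
\end{equation}
the lower eigenvalue $w(\br)$ of $W$ is zero at A, B and C and positive everywhere else (see Methods). The \kag\ lattice is thus formed without a second wavelength. Tuning to $u<-1/2$ moves the global minima to the triangular lattice of D sites.

The stability of this geometry follows from the familiar property of three-beam lattices that any three phase shifts amount to a translation \cite{gryn93}. Radio-frequency control of a multifrequency lattice has been used to a similar end \cite{kosch22}. In our design, a change of path length translates the patterns of both frequency components, and their displacements differ only by the fraction $\omega_{\rm hf}/\omega$, which is $1.8\times10^{-5}$ for $^{87}$Rb. At $\beta=30^\circ$, an uncorrected drift of 1~$\mu$m in one path displaces the two patterns relative to each other by 0.024~nm. The relative jitter reported for the actively stabilized superlattice was about 20~nm \cite{jo12}.

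The spin states at sites A, B and C are $\bv_1$, $\bv_2$ and $\bv_3$. Their overlaps all equal $-1/2$, which suggests that tunneling changes sign on every bond. This observation is not a proof, since the texture is singular at the center of each triangle and paths passing on opposite sides of that point contribute with opposite signs. The following result settles the sign and controls all longer-range processes.

Let $E_1(\bk)\le E_2(\bk)\le\dots$ be the exact bands of $H$, and define $t=[E_3(0)-E_1(0)]/6$ and $\bar E=E_1(0)+2t$. For each $u$ in the range (\ref{eq:range}) there are constants $0<S_1<S_2$ such that, as $s\to\infty$,
\begin{equation}
t=V_0\,e^{-[S_1+o(1)]\sqrt{s}}>0,\label{eq:t}
\end{equation}
and, for every $\epsilon>0$ and uniformly in $\bk$,
\begin{equation}
E_n(\bk)=\bar E+t\lambda_n(\bk)+O\big(V_0e^{-(S_2-\epsilon)\sqrt{s}}\big).\label{eq:bands}
\end{equation}
Here $n=1,2,3$, and
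\begin{equation}
\lambda_1=-2,\quad
\lambda_{2,3}=1\mp\Big(3+2\sum_j\cos\bk\cdot\mathbf{a}_j\Big)^{1/2},\label{eq:lambda}
\end{equation}
where the $\mathbf{a}_j$ are three shortest lattice vectors at $120^\circ$. These are the bands of the frustrated \kag\ model. All higher bands are separated from them by a gap of order $V_0/\sqrt{s}$.

The flatness therefore requires no fine tuning of $u$. At $u=1/4$, where the wells are isotropic, we obtain the explicit bounds
\begin{equation}
2\le S_1\le2\ln3,\qquad S_2\ge4 .\label{eq:S}
\end{equation}
The width $\Delta E$ of the lowest band then obeys, for all sufficiently large $s$,
\begin{equation}
\frac{\Delta E}{t}\le e^{-1.8\sqrt{s}},\qquad
\frac{\Delta E}{V_0}\le\Big(\frac{t}{V_0}\Big)^{1.82}.\label{eq:flat}
\end{equation}

A second result holds at every depth and provides a way to load the lattice. The uniform spinor $\bv_1$ belongs to a symmetry class whose ground state is nondegenerate for all $V_0\geq0$. In the deep lattice, this ground state has energy $E_1(0)=E_2(0)$, where the flat band touches the band above it. The same holds for $\bv_2$ by symmetry. Since $\bv_1$ and $\bv_2$ span the spin space, a noninteracting condensate at rest in either clock state is carried to the flat-band energy by a sufficiently slow ramp of the intensity.

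For $^{87}$Rb and $\beta=30^\circ$, the range (\ref{eq:range}) corresponds to wavelengths between about 783 and 792.6~nm, and $u=1/4$ to 788.7~nm. The site spacing is then 526~nm, and $E_G/2\pi\hbar=2.8$~kHz. Equations (\ref{eq:t})--(\ref{eq:flat}) are asymptotic statements about the Hamiltonian (\ref{eq:H}); we have not determined the depth at which they become accurate. In an experiment, photon scattering and small corrections to Eq.\ (\ref{eq:H}) will limit the useful depth and the attainable flatness. We estimate these effects in Methods.

With the flat band lowest, the phases proposed for frustrated bosons \cite{wu07,huber10} could be sought by ordinary cooling, at positive temperature. The lattice holds one dressed species, so that studies of spin-$1/2$ magnetism would require a second pair of coupled levels. A two-photon detuning tilts the texture out of its plane, and may give access to the Chern bands of Ref.\ \cite{omn00} with the same three beams.

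\section{Methods}

\paragraph{\textbf{Optical setup}}
Beam $j$ has azimuth $\varphi_j=2\pi j/3$ and in-plane wavevector $\mathbf{q}_j=k\sin\beta\,(\cos\varphi_j,\sin\varphi_j)$. We set $\mathbf{G}_1=\mathbf{q}_2-\mathbf{q}_3$ and cyclically. Let $\tau=\frac12\tan^2\beta<1$ and $\mathbf{e}_+=(\hat x+i\hat y)/\sqrt2$. The polarization $\boldsymbol{\varepsilon}_j=\mathbf{e}_+-\sqrt\tau\,e^{i\varphi_j}\hat z$ is transverse to beam $j$ and has no $\sigma^-$ component. In the plane of the atoms, with $T$ denoting time, the field is
\begin{align}
\mathbf{E}=\mathcal{E}\sum_j&\boldsymbol{\varepsilon}_j\,e^{i\mathbf{q}_j\cdot\br+i\varphi_j}\nonumber\\
&\times\big(e^{-i\omega T}+\sqrt{1-\tau}\,e^{i\varphi_j}e^{-i\omega'T}\big),
\end{align}
where $\omega'-\omega=\omega_{\rm hf}$. The overall phases $e^{i\varphi_j}$ only fix the origin. The additional sideband phases are produced by path differences of $2\pi c/3\omega_{\rm hf}$, or 14.6~mm for $^{87}$Rb.

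Define $A_n=\sum_je^{in\varphi_j+i\mathbf{q}_j\cdot\br}$. The $\sigma^+$ and $\pi$ amplitudes are proportional to $A_1$ and $A_2$ for the carrier, and to $A_2$ and $A_0$ for the sideband. Expanding the sums gives
\begin{gather}
|A_0|^2=1+2p,\qquad |A_1|^2+|A_2|^2=8-2p,\nonumber\\
A_1A_2^*=2\sum_jc_je^{-i\varphi_j}.\label{eq:A}
\end{gather}

For detunings $\Delta_{1,2}$ from the D1 and D2 lines that are large compared with all hyperfine splittings, the light shift is $a_s|\mathbf{E}|^2+a_v|E_+|^2\sigma^e_z$, plus terms that change $m_F$ \cite{deutsch98,grimm00}. Here $\sigma_z^e$ is the Pauli matrix of the electron spin, and $a_s\propto2/\Delta_2+1/\Delta_1$ and $a_v\propto1/\Delta_2-1/\Delta_1$ share a positive prefactor. The bias field detunes the terms that change $m_F$. Within the pair of clock states, $\sigma^e_z$ is purely off-diagonal with unit matrix element. In the rotating-wave approximation, both states therefore see the scalar potential
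\begin{align}
&a_s\mathcal{E}^2\big[|A_1|^2+\tau|A_2|^2+(1-\tau)(|A_2|^2+\tau|A_0|^2)\big]\nonumber\\
&\qquad=a_s\mathcal{E}^2\big[9-(1-\tau+\tau^2)(1+2p)\big],
\end{align}
and they are coupled by the matrix element $a_v\mathcal{E}^2\sqrt{1-\tau}\,A_1A_2^*$. By Eq.\ (\ref{eq:A}), the coupling is proportional to $\sum_jc_j(\sigma_x\cos\varphi_j+\sigma_y\sin\varphi_j)$. A uniform spin rotation and a shift of the energy zero give Eq.\ (\ref{eq:H}), with
\begin{equation}
V_0=2|a_v|\mathcal{E}^2\sqrt{1-\tau},\quad
u=-\frac{a_s}{|a_v|}\frac{1-\tau+\tau^2}{\sqrt{1-\tau}} .
\end{equation}
For $\beta=30^\circ$, $u=1/4$ requires $a_s/a_v=0.265$, or $\Delta_1=0.422\,(\Delta_1-\Delta_2)$, which gives the wavelength quoted above.

A change $\delta L$ in one path translates the carrier pattern by $2\,\delta L/(3\sin\beta)$, and the sideband pattern by $\omega'/\omega$ times as much. The remaining common phase only rotates the spin uniformly.

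The following figures are order-of-magnitude estimates, and are not used in the proofs. A relative displacement $\delta r$ of the two patterns offsets the sublattices at first order, by about $V_0G\,\delta r$, which is $2\times10^{-4}V_0$ for $\delta L=1~\mu$m. The neglected difference between the carrier and sideband wavenumbers adds $\delta r\approx0.3$~nm at 15~$\mu$m from the center of the cloud. The differential light shift has relative size $\omega_{\rm hf}/|\Delta_{1,2}|\sim2\times10^{-3}$. Coupling to $m_F\neq0$ gives corrections of relative order $V_0$ divided by the Zeeman splitting. Photons are scattered at a rate near $10^{-5}V_0/\hbar$, about 1~s$^{-1}$ at $s=4$. Polarizations and beam balance must still be held steady.

\paragraph{\textbf{Lattice geometry}}
From here on we measure lengths in units of $1/G$ and energies in units of $V_0$. Then $H=-h^2\nabla^2+W$ with $h=s^{-1/2}$. The letters $c$ and $C$ denote positive constants independent of $h$ and $\bk$.

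Let $q=\sum_j\sin^2\theta_j$. The eigenvalues of $\sum_jc_jM_j$ are $\pm b$, where
\begin{equation}
b^2=\sum_jc_j^2-\sum_{i<j}c_ic_j=4+p-\tfrac12p^2-\tfrac32q .
\end{equation}
Thus $w=2+up-b$, with the values listed in Table~\ref{tab:points}. Substituting $b=1+b^2/4-(1-b/2)^2$ yields
\begin{equation}
w=(u-\tfrac14)p+\tfrac38q+\tfrac18p^2+(1-\tfrac12b)^2.\label{eq:w}
\end{equation}
At $u=-1/2$, Eq.\ (\ref{eq:A}) gives $w=\frac14(|A_1|-|A_2|)^2\ge0$. Next, $\sum_j\theta_j=0$ implies, for $i\neq j$,
\begin{equation}
\sin\theta_i\sin\theta_j=(1+c_i)(1+c_j)-p\ge-p ,
\end{equation}
so that $q\ge-3p$. Equation (\ref{eq:w}) then gives $w\ge0$ at $u=11/8$. Since $w$ is linear in $u$, interpolating between $u=1/4$ and either endpoint shows that, throughout the range (\ref{eq:range}),
\begin{equation}
w\ge\mu\,(3q+p^2)/8\label{eq:wlow}
\end{equation}
for some $\mu>0$, with $\mu=1$ at $u=1/4$. The right side vanishes only at A, B and C. Hence these are the only zeros of $w$, and they are nondegenerate minima. For $u<-1/2$, both terms of $w=\frac14(|A_1|-|A_2|)^2+(u+\frac12)p$ are minimized at D, the second uniquely so.

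Each element of the \kag\ space group permutes the three functions $c_j$. Combined with the orthogonal spin transformation that permutes the $\bv_j$ in the same way, it commutes with $H$. We refer to these combined operations as symmetries.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Location & $p$ & $q$ & $b$ & $w$\\
\hline\hline
Sites A, B, C & $0$ & $0$ & $2$ & $0$\\
\hline
Bond midpoint & $0$ & $2$ & $1$ & $1$\\
\hline
Triangle center & $-1/2$ & $9/4$ & $0$ & $2-u/2$\\
\hline
Hexagon center (D) & $4$ & $0$ & $0$ & $2+4u$\\
\hline
\end{tabular}
\caption{The Raman coupling $b$ and the lower potential $w$ at high-symmetry points, in units of $V_0$. The coupling is largest at the \kag\ sites and vanishes at the centers of the plaquettes.\label{tab:points}}
\end{table}

\paragraph{\textbf{Tunneling distances}}
Let $d(\br,\br')$ be the infimum of $\int\sqrt{w}\,|d\br|$ over paths from $\br$ to $\br'$, known as the Agmon distance \cite{agmon82}. We label \kag\ sites by $x$ and $y$. Define $S_1$ as the distance between neighboring sites, and $S_2$ as the least distance between distinct sites that are not neighbors. Joining two bonds shows that $S_2\le2S_1$.

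Since $|d\br|^2=\frac23\sum_jd\theta_j^2$, Eq.\ (\ref{eq:wlow}) and the Cauchy--Schwarz inequality give
\begin{equation}
\sqrt w\,|d\br|\ge\tfrac12\sqrt\mu\sum_j|\sin\theta_j\,d\theta_j| .
\end{equation}
Two sites whose coordinates $\theta_j$ differ by $\pi n_j$ therefore satisfy
\begin{equation}
d(x,y)\ge\sqrt\mu\sum_j|n_j| .\label{eq:dlow}
\end{equation}
The sum is 2 for neighbors and at least 4 otherwise. This proves the lower bounds in Eq.\ (\ref{eq:S}). On the straight bond $(\theta_1,\theta_2,\theta_3)=(\alpha,\pi-\alpha,-\pi)$, we have $p=0$ and $b=(4-3\sin^2\alpha)^{1/2}\ge2-\sin^2\alpha$. Hence $w=3\sin^2\alpha/(2+b)\le3\sin^2\alpha/(3+\cos^2\alpha)$. With $|d\br|=2\,d\alpha/\sqrt3$,
\begin{equation}
S_1\le2\int_0^\pi\frac{\sin\alpha\,d\alpha}{\sqrt{3+\cos^2\alpha}}=2\ln3 .
\end{equation}

To prove $S_2>S_1$ for all $u$ in the range (\ref{eq:range}), consider the Euclidean Voronoi cell of $x$. It is a rhombus with corners at two triangle centers and two hexagon centers. Its edges lie on mirror lines and are equivalent by symmetry. Let $d_0$ be the Agmon distance from $x$ to its boundary. A path between different sites must leave one rhombus and enter another, so $d(x,y)\ge2d_0$. Reflection in a shared edge gives $S_1=2d_0$.

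Every corner $\bz$ satisfies $d(x,\bz)>d_0$. To see this, take a circle of small radius $\eta$ about $\bz$. The corner angle is at most $120^\circ$, so each point of the circle inside the rhombus is within Euclidean distance $\eta\sin60^\circ$ of an edge. The entire circle is therefore at Agmon distance at least $d_0-\eta\sqrt{w(\bz)}\,[\sin60^\circ+o(1)]$ from $x$. Continuing to $\bz$ costs at least $\eta\sqrt{w(\bz)}\,[1-o(1)]$. As $w(\bz)>0$, the total exceeds $d_0$.

If $d(x,y)=2d_0$, there is a point at distance $d_0$ from both sites. It belongs to both closed rhombi and is not a corner, so $x$ and $y$ are neighbors. By Eq.\ (\ref{eq:dlow}), only finitely many sites lie within a bounded distance of $x$. Thus $S_2>S_1$.

\paragraph{\textbf{Level ordering at all depths}}
We use the orthogonal coordinates $X=\theta_1/2$ and $Y=(\theta_2-\theta_3)/2$. Let $\psi_1$ and $\psi_2$ denote spinor components along $\bv_1$ and $(\bv_3-\bv_2)/\sqrt3$. In this basis,
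\begin{equation}
W_{12}=-g,\qquad g=\sqrt3\,\sin X\sin Y .
\end{equation}
The reflections in the lines $X\in\pi\mathbb{Z}$ and $Y\in\pi\mathbb{Z}$ exchange $c_2$ and $c_3$, and act on the spin as ${\rm diag}(1,-1)$. Let $\mathcal{S}$ be the class of states invariant under all of them, so that $\psi_1$ is even and $\psi_2$ is odd. Such states are determined by their values in the rectangle $Q=\{0<X,Y<\pi\}$, with Neumann conditions on $\psi_1$ and Dirichlet conditions on $\psi_2$. The spectrum in $\mathcal{S}$ is discrete.

Because $g>0$ in $Q$, replacing both components by their moduli does not raise the energy. There is thus a ground state $\psi$ in $\mathcal{S}$ that is nonnegative in $Q$. Its energy $E\geq0$ and its components satisfy
\begin{align}
(-h^2\nabla^2+W_{11}-E)\psi_1&=g\psi_2,\nonumber\\
(-h^2\nabla^2+W_{22}-E)\psi_2&=g\psi_1.\label{eq:system}
\end{align}
Neither component can vanish identically, since the other would then vanish too. By symmetry $g\psi_2\ge0$ in the whole plane. The strong maximum principle gives $\psi_1>0$ everywhere and $\psi_2>0$ in $Q$.

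We now adapt the ground-state representation used for scalar spectral gaps \cite{ks87}. Take a real $\chi\in\mathcal{S}$ with $\chi_2$ compactly supported in $Q$, and put $f_i=\chi_i/\psi_i$. Integrating by parts and using Eq.\ (\ref{eq:system}),
\begin{align}
\langle\chi,(H-E)\chi\rangle_Q={}&h^2\sum_i\int_Q\psi_i^2|\nabla f_i|^2\nonumber\\
&+\int_Qg\psi_1\psi_2(f_1-f_2)^2 .
\end{align}
Dropping nonnegative terms and taking limits, we obtain for every real $\chi\in\mathcal{S}$ of finite energy
\begin{equation}
\langle\chi,(H-E)\chi\rangle_Q\ge h^2\int_Q\psi_1^2|\nabla f_1|^2 .\label{eq:gsr}
\end{equation}
If $\chi$ is also a ground state, $f_1$ is constant. Then $\chi-f_1\psi$ solves Eq.\ (\ref{eq:system}) with zero first component, and so vanishes. The ground state is therefore nondegenerate.

Lattice translations preserve $\mathcal{S}$ and the sign of $\psi_1$, so $\psi$ has $\bk=0$. Its average over a unit cell is a positive multiple of $\bv_1$. Rotation by $120^\circ$ gives an eigenstate of the same energy whose average is along $\bv_2$. Hence $\psi$ belongs to a degenerate level of $H$ at every depth.

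At $V_0=0$, the ground state in $\mathcal{S}$ is the uniform spinor $\bv_1$, and it too is nondegenerate. An intensity ramp preserves $\mathcal{S}$. By continuity, the gap within $\mathcal{S}$ is bounded below over any finite range of $V_0$, so the adiabatic theorem applies.

\paragraph{\textbf{Harmonic limit}}
At distance $r$ from an A site, $W_{11}=w+O(r^4)$, $W_{12}=O(r^2)$ and $W_{22}=4+O(r^2)$. The inequality $2|W_{12}\psi_1\psi_2|\le W_{12}^2|\psi_1|^2+|\psi_2|^2$ gives $W\ge{\rm diag}(w-Cr^4,2)$ there. Let $e_0h<e_1h$ be the lowest two levels of the oscillator defined by the quadratic part of $w$, and let $\gamma_x$ be its Gaussian ground state centered at $x$.

Following Ref.\ \cite{simon83}, we localize to disks of radius $h^{2/5}$ about the sites. The localization and anharmonic errors are $O(h^{6/5})$, while $w\ge ch^{4/5}$ away from the sites. Gaussian trial states supply the matching upper bounds. Uniformly in $\bk$, it follows that
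\begin{equation}
E_{1,2,3}=e_0h+o(h),\qquad E_4\ge e_1h-o(h).\label{eq:harm}
\end{equation}
The lowest three states approach the span of the Bloch sums of $\gamma_x\bv_j$ on sublattices $j=1,2,3$.

At $\bk=0$, project these three sums onto the exact low-energy space, and call the results $\Gamma_j$. The symmetries permute the $\Gamma_j$. The space thus consists of a singlet $\chi\propto\Gamma_1+\Gamma_2+\Gamma_3$ and a doublet, each an eigenspace of $H$. Its intersection with $\mathcal{S}$ is spanned by $\chi$ and the doublet state $2\Gamma_1-\Gamma_2-\Gamma_3$. The nondegenerate ground state $\psi$ must be one of these two. It cannot be $\chi$, whose cell average is invariant under $120^\circ$ spin rotations and hence zero. Therefore
\begin{equation}
E=E_1(0)=E_2(0)<E_3(0)=E+6t .\label{eq:order}
\end{equation}
Normalizing in a unit cell, we also have, up to errors that vanish in the $L^2$ norm,
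\begin{align}
\psi_1&=\big(2\gamma_A+\tfrac12\gamma_B+\tfrac12\gamma_C\big)/\sqrt6,\nonumber\\
\chi_1&=\big(\gamma_A-\tfrac12\gamma_B-\tfrac12\gamma_C\big)/\sqrt3 .\label{eq:gauss}
\end{align}

\paragraph{\textbf{Lower bound on tunneling}}
We must exclude a cancellation that makes $t$ as small as the longer-range terms. To this end, we bound $\psi_1$ from below and apply Eq.\ (\ref{eq:gsr}). With $D(\bz,\eta)$ the disk of radius $\eta$ about $\bz$, define the decay exponent
\begin{equation}
\Lambda(\bz)=\lim_{\eta\to0}\,\limsup_{h\to0}\Big[-h\ln\int_{D(\bz,\eta)}\psi_1\Big].
\end{equation}
The eigenvalue equation and the Sobolev inequality give $\psi_1\le Ch^{-2}$. Together with Eq.\ (\ref{eq:gauss}), this shows that $\Lambda=0$ at every \kag\ site.

Suppose that $f\ge0$ and $h^2\nabla^2f\le\kappa^2f$ in $D(\br,\ell)$. The mean of $f$ on a circle of radius $\ell'\le\ell$ about $\br$ is then at most $f(\br)I_0(\kappa\ell'/h)$, where $I_0(a)\le e^a$ is the modified Bessel function. Consequently,
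\begin{equation}
f(\br)\ge\frac{e^{-\kappa\ell/h}}{\pi\ell^2}\int_{D(\br,\ell)}f .\label{eq:mean}
\end{equation}
By Eq.\ (\ref{eq:system}), this applies to $\psi_1$ in the whole plane, with $\kappa^2=\max W_{11}$. Taking $\br\in D(\bz',\eta)$ and $\ell=|\bz-\bz'|+2\eta$ shows that $|\Lambda(\bz)-\Lambda(\bz')|\le\kappa|\bz-\bz'|$. Taking $\bz'=\bz$ shows that, for any $\epsilon>0$, there is a fixed disk about $\bz$ in which
\begin{equation}
\psi_1\ge e^{-[\Lambda(\bz)+\epsilon]/h}\label{eq:pointwise}
\end{equation}
for all small $h$.

The constant $\kappa$ can be improved locally. For $\bz_0\in Q$, the lower eigenvector $\xi$ of $W(\bz_0)$ has positive entries, because $W_{12}<0$. Near $\bz_0$ we have $(W\xi)_i\le[w(\bz_0)+\epsilon]\xi_i$. Since both components of $\psi$ are positive there, $f=\xi\cdot\psi$ obeys Eq.\ (\ref{eq:mean}) with $\kappa^2=w(\bz_0)+\epsilon$. Moreover, integrating the first line of Eq.\ (\ref{eq:system}) against a smooth cutoff gives
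\begin{equation}
\int_{D(\bz,\eta)}\psi_2\le C_\eta\int_{D(\bz,2\eta)}\psi_1
\end{equation}
for small disks within $Q$. Replacing $\psi_1$ by $f$ thus leaves $\Lambda$ unchanged in $Q$. We conclude that $|\nabla\Lambda|\le\sqrt w$ almost everywhere in $Q$, and by reflection in the plane. As $\Lambda$ is Lipschitz and $w$ is continuous, $\Lambda(\bz)\le d(x,\bz)$ for every site $x$.

Choose a path of Agmon length below $S_1+\epsilon$ between neighboring A and B sites. Along it, $\Lambda\le(S_1+\epsilon)/2$. By Eq.\ (\ref{eq:pointwise}), the path is covered by a fixed, connected, finite union of disks $\mathcal{U}$ on which $\psi_1\ge e^{-(S_1/2+\epsilon)/h}$. Insert the singlet $\chi$ in Eq.\ (\ref{eq:gsr}). The integrand is symmetric, and $\mathcal{U}$ meets only finitely many copies of $Q$. With $\bar f$ the mean of $f_1=\chi_1/\psi_1$ over $\mathcal{U}$, the Poincar\'{e} inequality and $\psi_1\le Ch^{-2}$ give
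\begin{align}
t&\ge ch^2e^{-(S_1+2\epsilon)/h}\int_{\mathcal{U}}|f_1-\bar f|^2\nonumber\\
&\ge ch^6e^{-(S_1+2\epsilon)/h}\int_{\mathcal{U}}|\chi_1-\bar f\psi_1|^2 .
\end{align}
By Eq.\ (\ref{eq:gauss}), $\chi_1$ and $\psi_1$ have equal signs at A and opposite signs at B. The last integral is therefore bounded below, whatever the value of $\bar f$. Hence, for every $\epsilon>0$,
\begin{equation}
t\ge ch^6e^{-(S_1+2\epsilon)/h}.\label{eq:tlow}
\end{equation}

\paragraph{\textbf{Bloch-band analysis}}
We extend the interaction-matrix method for scalar potentials \cite{hs84,simon84}, applied to a \kag\ potential in Ref.\ \cite{kerd14}, to the matrix $W$. Fix $R$ with $S_1<2R<S_2$, and fix $\epsilon>0$ small enough that $2(1-\epsilon)R>S_1$. Write $\delta=e^{-2(1-\epsilon)R/h}$.

Let $U_x(\br)$ equal $0$ where $d(x,\br)<R$, and $1$ elsewhere. Since $R<S_1$, the operator $H+U_x$ on the plane has a single well. By the harmonic approximation it has a nondegenerate real ground state $\phi_x$, with energy $E_0=e_0h+o(h)$. We normalize $\phi_x$ and give it positive overlap with $\gamma_x\bv_j$, where $j$ is the sublattice of $x$. The symmetries then permute the $\phi_x$ without changes of sign. The residual is
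\begin{equation}
\rho_x=(H-E_0)\phi_x=-U_x\phi_x .
\end{equation}

For a bounded Lipschitz function $\Phi$, put $F=e^{\Phi/h}\phi_x$. Integration by parts gives Agmon's identity \cite{agmon82},
\begin{equation}
h^2\|\nabla F\|^2+\langle F,(W+U_x-E_0-|\nabla\Phi|^2)F\rangle=0 .
\end{equation}
Take $\Phi=(1-\epsilon)\min\{d(x,\br),N\}$, so that $|\nabla\Phi|^2\le(1-\epsilon)w$. The matrix in the second term is at least $h$ outside a disk of radius $C\sqrt h$ about $x$. Inside that disk it is at least $-Ch$, and $\Phi\le Ch$. It follows that $\|F\|\le C$. Letting $N\to\infty$,
\begin{equation}
\big\|e^{(1-\epsilon)d(x,\cdot)/h}\phi_x\big\|\le C .
\end{equation}
The triangle inequality now bounds each of $\langle\phi_x,\phi_y\rangle$, $\langle\phi_x,\rho_y\rangle$ and $\langle\rho_x,\rho_y\rangle$ in modulus by $Ce^{-(1-\epsilon)d(x,y)/h}$. In addition, $\|\rho_x\|^2=-\langle\phi_x,\rho_x\rangle\le C\delta$. Equation (\ref{eq:dlow}) makes all lattice sums of these bounds converge.

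Form the three Bloch sums $\sum_xe^{i\bk\cdot x}\phi_x$, one for each sublattice. Their overlap matrix is $1+O(e^{-(1-\epsilon)S_1/h})$. By symmetry, all neighboring pairs share one real matrix element $t'=\langle\phi_x,\rho_y\rangle$, with
\begin{equation}
|t'|\le Ce^{-(1-\epsilon)S_1/h}.\label{eq:tup}
\end{equation}
The matrix of $H-E_0$ is therefore $t'\mathcal{A}(\bk)+O(\delta)$. Here $\mathcal{A}$ is the \kag\ adjacency matrix, with eigenvalues given by Eq.\ (\ref{eq:lambda}). Since $R<S_1$, orthonormalizing the basis changes this matrix only by $O(\delta)$.

Let $P$ project onto the three Bloch sums. The residual bounds give $\|(H-E_0)P\|^2\le C\delta$. By Eq.\ (\ref{eq:harm}), $P$ is then within $C\sqrt\delta/h$ of the projector onto the lowest three bands. Consequently $H-E_0\ge2ch$ on the range of $P_\perp=1-P$, for some $c>0$. Bounding the off-diagonal blocks by the Cauchy--Schwarz inequality,
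\begin{equation}
H-E_0\ge P\big(H-E_0-C\delta/h\big)P+chP_\perp .
\end{equation}
The min--max principle, applied to this bound and to the trial space itself, shows that the numbers $E_n(\bk)-E_0$, for $n=1,2,3$, equal the ordered eigenvalues of $t'\mathcal{A}(\bk)$ to within $O(\delta/h)$.

At $\bk=0$ those eigenvalues are $-2t'$, $-2t'$ and $4t'$. If $t'\le0$, we would have $E_3(0)-E_2(0)=O(\delta/h)$, contradicting Eqs.\ (\ref{eq:order}) and (\ref{eq:tlow}) for small $h$. Thus $t'>0$, and both $t'-t$ and $E_0-\bar E$ are $O(\delta/h)$. The quantities $t$ and $\bar E$ do not depend on $R$ or $\epsilon$. Choosing $R$ close to $S_2/2$ and $\epsilon$ small proves Eq.\ (\ref{eq:bands}). Equations (\ref{eq:tlow}) and (\ref{eq:tup}) prove Eq.\ (\ref{eq:t}). Finally, Eq.\ (\ref{eq:flat}) follows from Eq.\ (\ref{eq:S}), since $4-2\ln3>1.8$ and $2/\ln3>1.82$.

\end{document}
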